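\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[a4paper,margin=27mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathfrak E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mn}{\R^{n\times n}}
\newcommand{\Mils}{\R^{n\times n}_{\mathrm{ils}}}
\newcommand{\weakly}{\rightharpoonup}
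\newcommand{\Gli}{\Gamma\text{-}\liminf}
\newcommand{\Gls}{\Gamma\text{-}\limsup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\Large\bf Geometric linearization of incompressible elasticity\\[1mm] for arbitrary microstructures}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that, at small displacements, the energy functionals of finite incompressible elasticity have the same upper and lower Gamma-limits as their geometrically linear counterparts. The densities are Borel functions which may oscillate on any collection of length scales. They need neither converge nor depend continuously on the strain. Away from the wells we only impose a sharp superlinearity condition on the rescaled energy, which admits stored energies of linear growth. Dirichlet data are Lipschitz traces, subject only to conservation of the total volume when the whole boundary is clamped, and recovery deformations are bi-Lipschitz. The main tool makes a small Lipschitz perturbation of the identity exactly volume preserving, with an optimal Sobolev error and without loss of the Lipschitz bound. As an application, homogenization and geometric linearization commute for incompressible composites.
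\end{abstract}

\section{Introduction}

Dal Maso, Negri and Percivale \cite{DNP} justified linear elasticity as a $\Gamma$-limit of finite elasticity. Schmidt \cite{Schmidt} treated energies with several wells whose mutual distance is comparable to the size $\eps$ of the displacements. The limit is then only geometrically linear: it is a non-quadratic function of the infinitesimal strain. For compressible bodies this theory has since been extended in two directions. Quadratic coercivity at large strains was weakened to growth with any exponent greater than one in \cite{ADD,ABK}. Rapidly oscillating densities were admitted in \cite{MN,GN,JS14}, where linearization is shown to commute with homogenization.

Incompressible bodies are harder to treat, since the constraint $\det\nabla y=1$ on the deformation differs from the constraint $\DIV u=0$ on the limiting displacement. The result closest to ours is due to Jesenko and Schmidt \cite[Theorem 2.1]{JS}. They prove $\Gamma$-convergence for $p$-coercive multiwell energies whose rescaled densities converge strongly to a locally Lipschitz function. Their boundary data must come from incompressible deformations of the whole body whose rescaled displacements converge in $W^{1,\infty}$, and the complement of the Dirichlet boundary must have the cone property. Independently, Mainini and Percivale \cite{MP} treated a single smooth well under the coercivity assumption of \cite{ADD}, for smooth domains and zero boundary displacements; see \cite{MP2} for traction problems. Neither result covers a microstructure whose length scale vanishes with $\eps$.

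We prove that the nonlinear and the geometrically linear functionals are asymptotically equivalent without these restrictions. Whenever one of the two families has a $\Gamma$-limit, so does the other, and the limits agree. No convergence or continuity of the densities is needed. Under $p$-coercivity the Dirichlet boundary can be any closed set. If it is mildly regular, $p$-coercivity can be replaced by a condition which holds for energies of linear growth, and without which slip surfaces can appear in the limit.

The main difficulty is the construction of recovery sequences. In \cite{JS,MP} they are obtained from the flow of a fixed smooth solenoidal field. The error of this construction involves second derivatives, so it gives no control for fields that oscillate on scales of order $\eps$ or smaller. One could instead try to correct the determinant by solving a prescribed Jacobian equation. But for bounded data this equation has no bi-Lipschitz solution in general \cite{BK,McM}, while a Sobolev correction may have infinite energy. Theorem~\ref{theo:corr} circumvents this by a Sobolev correction followed by a Lipschitz truncation that preserves the determinant. A volume preserving version of Alberti's theorem \cite{Alberti} then lets us match the logarithmic strain of the deformation \emph{exactly} with the given infinitesimal strain outside a small set. This is why no continuity is required.

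We apply the result to periodic composites. At finite strains, Ruf and Sch\"affner \cite{RS} have shown that the incompressible multicell formula is an upper bound for the homogenized energy, leaving the lower bound open. We do not address that problem at fixed strain. In the small displacement regime, however, we obtain the full $\Gamma$-limit for every relation between the period and $\eps$, and we show that the linearization of their formula is the homogenization of the linearized density.

\section{Main convergence results}

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain and $1<p<\infty$. The parameter $\eps$ runs through a positive null sequence, whose subsequences are not relabeled. We write $\Mils$ for the symmetric trace-free matrices, $X_{\rm ils}$ for the orthogonal projection of $X$ onto this space, and $\E u=(\nabla u)_{\rm sym}$. Target spaces are omitted from the notation.

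The stored energy densities $W_\eps:\Omega\times\Mn\to\R\cup\{\infty\}$ are subject to the following conditions, for a.e.\ $x$:
\begin{enumerate}[label=(NL\arabic*),leftmargin=15mm]
\item regularity: $W_\eps$ is Borel and bounded from below,
\item incompressibility: $W_\eps(x,X)=\infty$ unless $X\in\SL(n)$,
\item frame indifference: $W_\eps(x,RX)=W_\eps(x,X)$ for $R\in\SO(n)$,
\item superlinearity: for each $M>0$ there are $r,\eps_0>0$, independent of $x$, such that
\[ W_\eps(x,X)\ge M\eps^{p-1}\dist(X,\SO(n))\quad\text{if }\eps<\eps_0\text{ and }\dist(X,\SO(n))\ge r\eps. \]
\end{enumerate}
With $d=\dist(X,\SO(n))$, condition (NL4) follows from $W_\eps\ge\alpha\min\{d^p,d\}-\beta\eps^p$, where $\alpha,\beta>0$. In particular it follows from the assumption of \cite{JS},
\begin{equation}\label{eq:pcoerc}
W_\eps(x,X)\ge\alpha\dist^p(X,\SO(n))-\beta\eps^p .
\end{equation}

We compare the rescaled densities
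\[ V_\eps(x,Z):=\eps^{-p}W_\eps(x,e^{\eps Z}),\qquad Z\in\Mils, \]
with geometrically linear densities $U_\eps:\Omega\times\Mils\to\R$, which satisfy:
\begin{enumerate}[leftmargin=15mm]
\item[(L)] growth: $U_\eps$ is Borel and $\alpha|Z|^p-\beta\le U_\eps(x,Z)\le\beta|Z|^p+\beta$ with fixed $\alpha,\beta>0$,
\item[(C)] consistency: for every $r>0$,
$\displaystyle\lim_{\eps\to0}\int_\Omega\sup_{|Z|\le r}|V_\eps(x,Z)-U_\eps(x,Z)|\,dx=0$.
\end{enumerate}

Boundary displacements are prescribed on a closed, possibly empty, set $D\subset\partial\Omega$. We assume:
\begin{enumerate}[label=(B\arabic*),leftmargin=15mm]
\item $g_\eps,g:\R^n\to\R^n$ are uniformly Lipschitz and $g_\eps\to g$ uniformly on $D$,
\item if $D=\partial\Omega$, then $\int_\Omega\det(\Id+\eps\nabla g_\eps)\,dx=|\Omega|$.
\end{enumerate}
Only the values on $D$ matter. Since the determinant is a null Lagrangian, (B2) is necessary for the existence of an incompressible Lipschitz deformation with these boundary values.

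Let $W^{1,p}_D(\Omega)$ be the closure in $W^{1,p}(\Omega)$ of the restrictions of functions in $C_c^\infty(\R^n\setminus D)$. It contains all Lipschitz functions that vanish on $D$. We call $D$ \emph{regular} if $W^{1,p}_D(\Omega)$ contains every $u\in W^{1,p}(\Omega)$ whose trace vanishes $\Hn$-a.e.\ on $D$. Examples are $\emptyset$, $\partial\Omega$ and sets with Lipschitz boundary in $\partial\Omega$, see \cite[Proposition A.2]{ADD}. We work in either of two settings, labeled by an exponent $s$:
\begin{enumerate}[leftmargin=18mm]
\item[$s=p$:] $D$ is arbitrary, \eqref{eq:pcoerc} holds, and $\A_\eps:=g_\eps+W^{1,p}_D(\Omega)$;
\item[$s=1$:] $D$ is regular, and $\A_\eps:=\{u\in W^{1,1}(\Omega):u=g_\eps\ \Hn\text{-a.e.\ on }D\}$.
\end{enumerate}
With $\A:=\{u\in g+W^{1,p}_D(\Omega):\DIV u=0\}$, we define
\[
\F_\eps(u):=\frac1{\eps^p}\int_\Omega W_\eps(x,\Id+\eps\nabla u)\,dx\ \ (u\in\A_\eps),\qquad
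\G_\eps(u):=\int_\Omega U_\eps(x,\E u)\,dx\ \ (u\in\A),
\]
and extend both functionals by $\infty$. Conditions (NL1)--(NL4), (L), (C), (B1), (B2) and one of the two settings are assumed in all results of this section.

\begin{theo}\label{theo:main}
For every $1\le q\le p$ we have, on $L^q(\Omega)$,
\[ \Gli_{\eps\to0}\F_\eps=\Gli_{\eps\to0}\G_\eps\qquad\text{and}\qquad\Gls_{\eps\to0}\F_\eps=\Gls_{\eps\to0}\G_\eps . \]
Given any sequence $L_\eps\to\infty$, these identities remain true if $\A_\eps$ is replaced by a subset containing all $u:\R^n\to\R^n$ with $u=g_\eps$ on $D$ and $\Lip(u)\le L_\eps$. In particular, recovery deformations can be chosen bi-Lipschitz.
\end{theo}

If $U_\eps$ does not depend on $\eps$, we obtain the following statement, which contains \cite[Theorem 2.1]{JS}. Here and below $Q=(0,1)^n$.

\begin{corollary}\label{cor:relax}
If $U_\eps=V$ for all $\eps$, then $\F_\eps$ $\Gamma$-converges to the lower semicontinuous envelope of the $\eps$-independent functional $\G_\eps$. If $V$ is a Carath\'eodory function, the envelope is $\infty$ outside $\A$ and equals $\int_\Omega V^{\rm iqc}(x,\E u)\,dx$ on $\A$, where
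\[ V^{\rm iqc}(x,Z)=\inf\Big\{\int_QV(x,Z+\E\varphi(x'))\,dx':\varphi\in C_c^\infty(Q),\ \DIV\varphi=0\Big\}. \]
\end{corollary}

\begin{rem}
\begin{enumerate}
\item Condition (C) does not force $V_\eps$ to converge. If $V_\eps$ obeys the bounds in (L) for $|Z|\le r_\eps$, where $r_\eps\to\infty$, one can take $U_\eps=V_\eps$ there and $U_\eps=\alpha|Z|^p$ elsewhere. At larger strains $W_\eps$ may be infinite.
\item Condition (NL4) cannot be replaced by the same inequality for a fixed $M$, however large. See Proposition~\ref{prop:sharp}.
\item For $s=1$ some condition on $D$ is needed. If $p>n$ and $D$ is a point, then $\G_\eps$ sees the boundary condition while $\F_\eps$ does not.
\end{enumerate}
\end{rem}

Sequences of bounded energy are compact in the following sense.

\begin{theo}\label{theo:compact}
Let $\sup_\eps\F_\eps(u_\eps)<\infty$.
\begin{enumerate}
\item If $\Hn(D)>0$, a subsequence of $(u_\eps)$ converges in $L^1(\Omega)$ to an element of $\A$. For $s=p$ it converges weakly in $W^{1,p}(\Omega)$.
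\item If $D=\emptyset$, the same holds after composing the deformations $\id+\eps u_\eps$ with suitable rigid motions.
\end{enumerate}
\end{theo}

\begin{corollary}\label{cor:min}
Let $\Hn(D)>0$, let $\G_\eps$ $\Gamma$-converge to $\G$, and let $\ell_\eps\to\ell$ in $L^{s'}(\Omega)$. Then
\[ \lim_{\eps\to0}\ \inf_{u\in\A_\eps}\Big(\F_\eps(u)-\int_\Omega\ell_\eps\cdot u\,dx\Big)=\min_{u\in\A}\Big(\G(u)-\int_\Omega\ell\cdot u\,dx\Big)\in\R . \]
Every sequence that realizes the infima up to $o(1)$ has a subsequence converging in $L^s(\Omega)$ to a minimizer of the limit problem. The same is true for the smaller admissible classes in Theorem~\ref{theo:main}.
\end{corollary}

\section{Volume preserving corrections}

This section is independent of the energies. Its main result is a nonlinear counterpart of the correction $u\mapsto u-\B\DIV u$ by the Bogovskii operator. Unlike the latter, it retains a Lipschitz bound. For integral estimates on the distance to volume preserving maps obtained by optimal transport, compare \cite{Pol}.

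\begin{theo}\label{theo:corr}
Let $1<q<\infty$. There are $\delta_0,C>0$, depending only on $\Omega$ and $q$, with the following property. If $y:\R^n\to\R^n$ satisfies $\Lip(y-\id)\le\delta\le\delta_0$ and $\int_\Omega\det\nabla y\,dx=|\Omega|$, then there is $z:\R^n\to\R^n$ with $z=y$ outside $\Omega$, $\det\nabla z=1$ a.e.\ in $\Omega$, and
\[ \Lip(z-\id)\le C\delta,\qquad\|\nabla z-\nabla y\|_{L^q(\Omega)}\le C\|\det\nabla y-1\|_{L^q(\Omega)} . \]
\end{theo}

The last estimate is optimal up to the constant, because $|\det\nabla y-1|\le C|\nabla z-\nabla y|$ in $\Omega$.

For an open set $O$ we put $d_O=\dist(\cdot,\R^n\setminus O)$. For a ball $B$, $tB$ is the concentric ball with $t$ times the radius. As $\Omega$ is Lipschitz, there are finitely many open balls $N_j$ covering $\overline\Omega$, unit vectors $\nu_j$ and numbers $0<\kappa\le\frac14$, $t_*>0$ such that
\begin{equation}\label{eq:cone}
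d_\Omega(x+t\nu_j)\ge4\kappa t\qquad\text{for }x\in\overline\Omega\cap2N_j,\ 0<t\le t_* .
\end{equation}
We fix a smooth domain $\Omega_0\Subset\Omega$ containing $\{d_\Omega\ge\kappa t_*/2\}$ and $\theta\in C_c^\infty(\Omega_0)$ with $\int\theta=1$.

A map $y$ with $\Lip(y-\id)\le\delta<1$ is a bi-Lipschitz homeomorphism of $\R^n$. We write $\Omega_y=y(\Omega)$ and $d_y=d_{\Omega_y}$, so that $(1-\delta)d_\Omega\le d_y\circ y\le(1+\delta)d_\Omega$. In proving Theorem~\ref{theo:corr} we may translate $y$ so that it fixes a point of $\Omega$. Then $|y-\id|\le C\delta$ on $\Omega$ and $|d_y-d_\Omega|\le C\delta$.

\subsection{The Jacobian equation with bounded data}

In the next two lemmas $y$ is normalized in this way, $\delta$ is small in terms of $\Omega$, and constants do not depend on $y$. We begin with a variant of Bogovskii's construction.

\begin{lemma}\label{lemma:div}
There is a linear map $\B:C_c^\infty(\Omega_y)\to C_c^\infty(\Omega_y;\R^n)$ with $\DIV\B h=h-\theta\int h$ and
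\[ |\B h|\le C\|h\|_{L^\infty}d_y,\qquad\|\nabla\B h\|_{L^r}\le C\frac{r^2}{r-1}\|h\|_{L^r}\quad(1<r<\infty), \]
where $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
Choose $\chi_j\in C_c^\infty(N_j)$ with $\sum_j\chi_j=1$ near $\overline\Omega$, hence on $\Omega_y$. If $x'=y(x)\in\Omega_y\cap N_j$, then $x\in\Omega\cap 2N_j$, and \eqref{eq:cone} gives
\begin{equation}\label{eq:cone2}
d_y(x'+t\nu_j)\ge d_y(y(x+t\nu_j))-\delta t\ge2\kappa t\qquad(0<t\le t_*).
\end{equation}
Take $\eta_j\in C_c^\infty(B(\nu_j,\kappa))$ with integral one, put $\eta_{j,t}=t^{-n}\eta_j(\cdot/t)$, and define
\[ K_j(w)=\int_0^{t_*}\frac wt\,\eta_{j,t}(w)\,dt . \]
The divergence of the integrand is $-\partial_t\eta_{j,t}$, so $\DIV(K_j*h)=h-\eta_{j,t_*}*h$. The kernel $K_j$ has compact support, is smooth away from $0$, and is homogeneous of degree $1-n$ near $0$. The Calder\'on--Zygmund theorem \cite[Chapter 5]{Grafakos} therefore gives $\|\nabla K_j*h\|_{L^r}\le C\frac{r^2}{r-1}\|h\|_{L^r}$.

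By \eqref{eq:cone2}, $d_y(x'+w)\ge\kappa|w|/2$ for $x'\in\Omega_y\cap N_j$ and $w\in\supp K_j$. Thus $K_j*(\chi_jh)\in C_c^\infty(\Omega_y)$ and
\[ |K_j*(\chi_jh)(x)|\le C\|h\|_{L^\infty}\int_{|w|\le2d_y(x)/\kappa}|w|^{1-n}\,dw\le C\|h\|_{L^\infty}d_y(x). \]
The remainder $Sh=\sum_j\eta_{j,t_*}*(\chi_jh)$ is supported in $\{d_y\ge\kappa t_*\}\subset\Omega_0$. It has the same integral as $h$, and $\|Sh\|_{C^1}\le C\|h\|_{L^1}$. Since $d_y\ge c>0$ on $\Omega_0$, the operator
\[ \B h=\sum_jK_j*(\chi_jh)+\B_{\Omega_0}\Big(Sh-\theta\int h\Big), \]
with $\B_{\Omega_0}$ from Theorem~\ref{theo:bog}, has all the stated properties.
\end{proof}

We solve the Jacobian equation by a flow, in the tradition of \cite{Moser,DM}. The use of the linear growth in $r$ of the constants above goes back to Yudovich \cite{Yud}; see \cite{CJ} for the Sobolev regularity of such flows. Related existence and regularity results for rough data are in \cite{RY,Caf}.

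\begin{lemma}\label{lemma:jac}
Let $\bar q=\max\{q,n+1\}$. There are $\delta_1,C>0$, depending only on $\Omega$ and $q$, such that for each $a\in L^\infty(\Omega_y)$ with $\int a=0$ and $\|a\|_{L^\infty}\le\delta_1$ there is a homeomorphism $\phi\in W^{1,\bar q}_{\rm loc}$ of $\R^n$ with
\[ |\phi-\id|\le C\|a\|_{L^\infty}d_y,\qquad\|\nabla\phi-\Id\|_{L^r}\le C\|a\|_{L^r}\quad(r=q,\bar q), \]
and $|\phi(E)|=\int_E(1+a)\,dx$ for all Borel sets $E\subset\Omega_y$.
\end{lemma}

\begin{proof}
Assume first that $a\in C_c^\infty(\Omega_y)$. Put $a_t=a/(1+ta)$ and, for $N\in\N$, $t_k=k/N$. Starting from $\phi_0=\id$, define smooth diffeomorphisms $\phi_t$, $0\le t\le1$, recursively by
\[ h_k=a_{t_k}\circ\phi_{t_k}^{-1},\qquad b_t=\B h_k,\qquad\partial_t\phi_t=b_t\circ\phi_t\qquad(t_k<t<t_{k+1}). \]
Since $|\DIV b_t|\le C\delta_1$, the Jacobian $J_t=\det\nabla\phi_t$ lies in $[\frac12,2]$ if $\delta_1$ is small. In particular $\|h_k\|_{L^r}\le4\|a\|_{L^r}$. Lemma~\ref{lemma:div} and Gronwall's inequality give $|\phi_t-\id|\le C\|a\|_{L^\infty}d_y$.

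The function $A=\int_0^1|\nabla b_t|\circ\phi_t\,dt$ satisfies $\|A\|_{L^r}\le Cr\|a\|_{L^r}$ for all $r\ge q$. The differential equations for $\nabla\phi_t$ and its inverse matrix show that $|(\nabla\phi_t)^{\pm1}-\Id|\le e^A-1$. For $r=q,\bar q$ and small $\delta_1$,
\[ \|e^A-1\|_{L^r}\le\sum_{m\ge1}\frac{\|A\|^m_{L^{mr}}}{m!}\le\sum_{m\ge1}\frac{(Cmr)^m}{m!}\,\delta_1^{m-1}\|a\|_{L^r}\le C\|a\|_{L^r}, \]
because $m^m\le e^mm!$. Hence $\phi_t-\id$ and $\phi_t^{-1}-\id$ are bounded in $W^{1,\bar q}$. As $\bar q>n$, they are equicontinuous, uniformly in $t$, $N$ and $a$.

We claim that $J_1\to1+a$ uniformly as $N\to\infty$. For $t_k<t<t_{k+1}$ we have $|\phi_t-\phi_{t_k}|\le C/N$. By equicontinuity, $h_k\circ\phi_t=a_t+o(1)$ uniformly, and so
\[ \partial_t\log\frac{J_t}{1+ta}=o(1)-\theta\circ\phi_t\int h_k .\]
Moreover, since $\int a=0$,
\[ \int h_k=\int a_{t_k}J_{t_k}=\int a\Big(\frac{J_{t_k}}{1+t_ka}-1\Big). \]
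Thus $E_k=\|\log(J_{t_k}/(1+t_ka))\|_{L^\infty}$ satisfies $E_0=0$ and $E_{k+1}\le(1+C/N)E_k+o(1)/N$, which proves the claim.

Along a subsequence, $\phi_1$ and $\phi_1^{-1}$ converge uniformly to a homeomorphism $\phi$ and its inverse. The estimates pass to the limit, and $\int(\zeta\circ\phi)(1+a)=\int\zeta$ for all $\zeta\in C_c(\R^n)$. This is the asserted identity of measures.

A general $a$ is the $L^{\bar q}$-limit of functions in $C_c^\infty(\Omega_y)$ that have mean zero and are bounded by $2\|a\|_{L^\infty}$. After halving $\delta_1$, the same compactness argument applies to the corresponding solutions.
\end{proof}

\subsection{Volume preserving extension and truncation}

The next lemma is a Whitney extension theorem under the determinant constraint. Correcting a Whitney extension by local solutions of the divergence equation is the idea behind the solenoidal Lipschitz truncation of \cite{BDF}; see also \cite{Schiffer}. Here the local mass defects are balanced by means of a transport map.

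\begin{lemma}\label{lemma:ext}
There are $\lambda_0,C>0$, depending only on $n$, with the following property. Let $O\subset\R^n$ be open and bounded. Let $w=\id+\omega$ be a homeomorphism of $\R^n$ such that $|w(E)|=|E|$ for Borel sets $E\subset O$ and, for some $\lambda\le\lambda_0$,
\begin{equation}\label{eq:ptlip}
|\omega(x)-\omega(x')|\le\lambda|x-x'|\qquad\text{for all }x\in\R^n,\ x'\notin O .
\end{equation}
Then there is $z:\R^n\to\R^n$ with $z=w$ outside $O$, $\Lip(z-\id)\le C\lambda$ and $\det\nabla z=1$ in $O$.
\end{lemma}

\begin{proof}
Write $d=d_O$. Take a locally finite Whitney covering of $O$ by balls $B_i=B(x_i,r_i)$, $r_i=d(x_i)/100$, such that each $10B_i$ meets at most $C$ of the balls $10B_j$. These then have comparable radii. Let $\varphi_i\in C_c^\infty(B_i)$ be a partition of unity on $O$ with $|\nabla^k\varphi_i|\le Cr_i^{-k}$ for $k\le2$.

Set $\tilde\omega=\sum_i\varphi_i\,\omega(x_i)$ in $O$ and $\tilde\omega=\omega$ elsewhere. Using \eqref{eq:ptlip} at a point of $\R^n\setminus O$ nearest to $x_i$, we find $|\omega-\omega(x_i)|\le C\lambda r_i$ on $10B_i$. Hence
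\[ |\tilde\omega-\omega|\le C\lambda d,\qquad|\nabla\tilde\omega|\le C\lambda,\qquad|\nabla^2\tilde\omega|\le C\lambda/d\qquad\text{in }O. \]
It follows that $\Lip(\tilde\omega)\le C\lambda$. Indeed, on a segment inside $O$ we use the gradient bound. Any other segment is split at a point outside $O$, where the first bound and \eqref{eq:ptlip} apply.

So $\tilde w=\id+\tilde\omega$ is a bi-Lipschitz homeomorphism of $\R^n$. In $O$, the function $f=\det\nabla\tilde w-1$ satisfies $|f|+d|\nabla f|\le C\lambda$. The homeomorphism $T=\tilde w^{-1}\circ w$ is the identity outside $O$, so it maps $O$ onto $O$. Moreover,
\begin{equation}\label{eq:T}
|T-\id|\le C\lambda d,\qquad\int_O\zeta\circ T\,dx=\int_O\zeta\,(1+f)\,dx\quad\text{for }\zeta\in C_c(O).
\end{equation}
Define
\[ m_{ij}=\int_O\big[(\varphi_i\circ T-\varphi_i)\varphi_j-(\varphi_j\circ T-\varphi_j)\varphi_i\big]\,dx . \]
Then $m_{ij}=-m_{ji}$, and \eqref{eq:T} gives $\sum_jm_{ij}=\int\varphi_if$. For small $\lambda_0$ we have $T(B_j)\subset2B_j$. Thus $m_{ij}=0$ unless $2B_i$ meets $2B_j$, and in that case $|m_{ij}|\le C\lambda r_i^n$. For each such pair choose $\theta_{ij}=\theta_{ji}\in C_c^\infty(3B_i\cap3B_j)$ with integral one and $|\theta_{ij}|+r_i|\nabla\theta_{ij}|\le Cr_i^{-n}$. The functions
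\[ f_i=\varphi_if-\sum_jm_{ij}\theta_{ij}\in C_c^\infty(3B_i) \]
have mean zero and satisfy $|f_i|+r_i|\nabla f_i|\le C\lambda$. By antisymmetry, $\sum_if_i=f$. Theorem~\ref{theo:bog}, rescaled from the unit ball, gives $\xi_i\in C_c^\infty(3B_i)$ with $\DIV\xi_i=f_i$ and $r_i^{-1}|\xi_i|+|\nabla\xi_i|\le C\lambda$. Therefore $\xi=\sum_i\xi_i$ solves $\DIV\xi=f$ in $O$, with $|\xi|/d+|\nabla\xi|\le C\lambda$.

We conclude with Moser's flow. The field $b_t=-\xi/(1+tf)$, $0\le t\le1$, is smooth in $O$, and $|b_t|/d+|\nabla b_t|\le C\lambda$. Extended by zero, it is $C\lambda$-Lipschitz on $\R^n$. Its flow $\Psi_t$ fixes every point outside $O$, and $\Lip(\Psi_t-\id)\le C\lambda$. Since $\partial_t(1+tf)+\DIV((1+tf)b_t)=0$, we have $(1+tf\circ\Psi_t)\det\nabla\Psi_t=1$ in $O$. Hence $z=\tilde w\circ\Psi_1$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:corr}]
Put $J=\det\nabla y$ and $a=(1/J)\circ y^{-1}-1$ on $\Omega_y$. Then $\int a=|\Omega|-|\Omega_y|=0$ and $\|a\|_{L^\infty}\le C\delta$. With $\phi$ from Lemma~\ref{lemma:jac}, the homeomorphism $w=\phi\circ y$ preserves the measure of Borel subsets of $\Omega$. The difference $\psi=w-y=(\phi-\id)\circ y$ satisfies
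\begin{equation}\label{eq:psi}
|\psi|\le C\delta\,d_\Omega,\qquad\|\nabla\psi\|_{L^r(\R^n)}\le C\|J-1\|_{L^r(\Omega)}\quad(r=q,\bar q).
\end{equation}
For a large constant $C_1$ consider the open set
\[ O=\{x':|\psi(x)-\psi(x')|>C_1\delta|x-x'|\text{ for some }x\in\R^n\}. \]
The first bound in \eqref{eq:psi} shows that $O\subset\Omega$. Morrey's inequality gives
\[ |\psi(x)-\psi(x')|\le C|x-x'|\,\big(\mathcal M(|\nabla\psi|^{\bar q})(x')\big)^{1/\bar q}, \]
where $\mathcal M$ is the maximal operator. So $\mathcal M(|\nabla\psi|^{\bar q})>\delta^{\bar q}$ on $O$. The weak type estimate and $|J-1|\le C\delta$ yield
\[ |O|\le C\delta^{-\bar q}\|J-1\|_{L^{\bar q}(\Omega)}^{\bar q}\le C\delta^{-q}\|J-1\|^q_{L^q(\Omega)} . \]
Let $z$ be given by Lemma~\ref{lemma:ext} with $\lambda=(1+C_1)\delta$. It is bi-Lipschitz and agrees with the measure preserving map $w$ on $\Omega\setminus O$. Thus $\det\nabla z=1$ a.e.\ in all of $\Omega$. Finally, $\nabla z=\nabla w$ a.e.\ outside $O$, so
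\[ \|\nabla z-\nabla y\|_{L^q}\le\|\nabla\psi\|_{L^q}+C\delta|O|^{1/q}\le C\|J-1\|_{L^q(\Omega)}.\qedhere \]
\end{proof}

\subsection{Prescribing the gradient outside a small set}

We adapt Alberti's iteration \cite{Alberti} to the two incompressibility constraints. A version for diffeomorphisms without a volume constraint is proved in \cite{GGH}.

\begin{lemma}\label{lemma:lusin}
There are $c,C>0$, depending only on $n$, such that the following holds for measurable $E\subset\Omega$, $0<\sigma<\frac14$ and $\tau>0$.
\begin{enumerate}
\item Let $A:E\to\Mn$ be measurable and trace-free with $|A|\le\tau$. Then there is a solenoidal $\psi$ that vanishes outside $\Omega$ and satisfies
\[ \Lip(\psi)\le C\tau\sigma^{-2},\qquad|\{x\in E:\nabla\psi\ne A\}|\le C\sigma|\Omega|. \]
\item Let $\Lip(y-\id)\le\frac14$ and $\det\nabla y=1$ a.e.\ in $\Omega$. Let $F:E\to\SL(n)$ be measurable with $|F-\nabla y|\le\tau\le c\sigma^2$. Then there is $z$ with $z=y$ outside $\Omega$, $\det\nabla z=1$ a.e.\ in $\Omega$, and
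\[ \Lip(z-y)\le C\tau\sigma^{-2},\qquad|\{x\in E:\nabla z\ne F\}|\le C\sigma|\Omega|. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_0$ be a trace-free matrix. Choose $\chi\in C_c^\infty(B(0,1))$ with $\chi=1$ on $B(0,1-\sigma)$ and $|\nabla^k\chi|\le C\sigma^{-k}$ for $k\le2$. The field with components
\[ \frac1n\sum_j\partial_j\Big(\chi\,\big[(A_0x)_ix_j-(A_0x)_jx_i\big]\Big),\qquad i=1,\dots,n, \]
is solenoidal, equals $A_0x$ on $B(0,1-\sigma)$, and has Lipschitz constant at most $C|A_0|\sigma^{-2}$. If $|A_0|\sigma^{-2}$ is small, its time-one flow equals $e^{A_0}x$ on $B(0,1-2\sigma)$.

Now let $A$ be as in (a) and let $\tau'>0$. By Lusin's theorem, $A$ is continuous on a compact set $K\subset E$ with $|E\setminus K|\le\sigma|\Omega|$. Cover $\Omega$, up to measure $\sigma|\Omega|$, by finitely many disjoint balls $B\subset\Omega$ so small that $A$ oscillates by at most $\tau'$ on $K\cap B$. In each ball that meets $K$, place a rescaled copy of the above field, with $A_0$ a value of $A$ on $K\cap B$. We obtain a solenoidal $\xi\in C_c^\infty(\Omega)$ and a set $E'\subset E$ with
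\[ |E\setminus E'|\le C\sigma|\Omega|,\qquad\Lip(\xi)\le C\tau\sigma^{-2},\qquad|\nabla\xi-A|\le\tau'\text{ on }E'. \]
If $\tau\sigma^{-2}$ is small, the volume preserving time-one flow $\Psi$ of $\xi$ also satisfies
\[ \Lip(\Psi-\id)\le C\tau\sigma^{-2},\qquad|\nabla\Psi-e^A|\le C\tau'\text{ on }E'. \]
This step works in any bounded open set. We iterate it with $\sigma_k=2^{-k}\sigma$ and $\tau_k=8^{-k}\tau$, starting from $E_0=E$. Note that $\sum_k\sigma_k=2\sigma$ and $\sum_k\tau_k\sigma_k^{-2}=2\tau\sigma^{-2}$.

For (a), apply the step on $E_k$ to $A-\sum_{l<k}\nabla\xi_l$, with $\tau'=\tau_{k+1}$, to get $\xi_k$ and $E_{k+1}$. Then $\psi=\sum_k\xi_k$ has gradient $A$ a.e.\ on $\bigcap_kE_k$.

For (b), let $z_0=y$. Suppose that $z_k=y$ outside $\Omega$, $\det\nabla z_k=1$ in $\Omega$, $\Lip(z_k-\id)\le\frac12$ and $|F-\nabla z_k|\le\tau_k$ on $E_k$. The field $\log(F(\nabla z_k)^{-1})\circ z_k^{-1}$ on $z_k(E_k)$ is trace-free and bounded by $C\tau_k$. Apply the step to it in $z_k(\Omega)=y(\Omega)$, with $\tau'$ a small multiple of $\tau_{k+1}$, and put $z_{k+1}=\Psi\circ z_k$ and $E_{k+1}=z_k^{-1}(E')$. Then
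\[ |E_k\setminus E_{k+1}|\le C\sigma_k|\Omega|,\qquad\Lip(z_{k+1}-z_k)\le C\tau_k\sigma_k^{-2}, \]
and the induction hypotheses persist if $c$ is small. The differences $z_k-y$ converge in $W^{1,\infty}$, and $z=\lim_kz_k$ has gradient $F$ a.e.\ on $\bigcap_kE_k$.
\end{proof}

\section{Proof of the main convergence results}

For $\det(\Id+\eps\nabla u)=1$ we introduce the rescaled logarithmic strain
\[ H_\eps u:=\frac1\eps\log\sqrt{(\Id+\eps\nabla u)^T(\Id+\eps\nabla u)}\in\Mils . \]
By frame indifference, $\F_\eps(u)=\int_\Omega V_\eps(x,H_\eps u)\,dx$ for such $u\in\A_\eps$. We also write $e_\eps(u)=\eps^{-1}\dist(\Id+\eps\nabla u,\SO(n))$. Where $\eps|\nabla u|$ is small, Taylor expansion shows that
\begin{equation}\label{eq:taylor}
H_\eps u-\E u,\qquad e_\eps(u)-|\E u|,\qquad\frac{\det(\Id+\eps\nabla u)-1}\eps-\DIV u\qquad\text{are }O(\eps|\nabla u|^2).
\end{equation}
By (C) we can fix $r_\eps\to\infty$ with $\eps r_\eps\to0$ and
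\begin{equation}\label{eq:reps}
\omega_\eps:=\int_\Omega\sup_{|Z|\le r_\eps}|V_\eps(x,Z)-U_\eps(x,Z)|\,dx\to0 .
\end{equation}

For any sequence of functionals on a metric space, the $\Gamma$-$\limsup$ at a point is the supremum of the $\Gamma$-$\liminf$ at that point over all subsequences. This is immediate from the definitions by neighborhoods. Our assumptions pass to subsequences, so it suffices to prove the first identity of Theorem~\ref{theo:main}. In doing so we are free to extract subsequences.

\subsection{The liminf-inequality}

We first show how to realize a given strain by a solenoidal field outside a small set.

\begin{lemma}\label{lemma:linmatch}
Let $w_\eps\weakly u$ in $W^{1,p}(\Omega)$, and let $Z_\eps:\Omega\to\Mils$ be measurable with $\E w_\eps-Z_\eps\to0$ in measure. Then $\DIV u=0$ and, for a subsequence, there are solenoidal $v_\eps\in u+W^{1,p}_0(\Omega)$ such that $v_\eps\weakly u$ in $W^{1,p}(\Omega)$, $(|\nabla v_\eps|^p)$ is equi-integrable, and $|\{\E v_\eps\ne Z_\eps\}|\to0$.
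\end{lemma}

\begin{proof}
The functions $\DIV w_\eps$ are bounded in $L^p$ and tend to zero in measure, so $\DIV u=0$. Let $\tilde w_\eps$ be obtained from $w_\eps-u$ by Lemma~\ref{lemma:decomp}. By Vitali's theorem, $\DIV\tilde w_\eps\to0$ in $L^p$. Hence $v'_\eps=u+\tilde w_\eps-\B_\Omega\DIV\tilde w_\eps$ has all the required properties except the last one.

The symmetric trace-free fields $A_\eps=Z_\eps-\E v'_\eps$ tend to zero in measure. Choose $\tau_\eps\to0$ with $|\{|A_\eps|>\tau_\eps\}|\to0$. Lemma~\ref{lemma:lusin}(a), applied on $\{|A_\eps|\le\tau_\eps\}$ with $\sigma=\tau_\eps^{1/4}$, gives $\psi_\eps$ with $\Lip(\psi_\eps)\to0$ and $|\{\nabla\psi_\eps\ne A_\eps\}|\to0$. Put $v_\eps=v'_\eps+\psi_\eps$.
\end{proof}

Under (NL4), large strains are controlled only in $L^1$, where the usual rigidity estimate fails. We need an interior endpoint version of the rigidity estimate with mixed growth of \cite{CDM}. Its proof uses the harmonic decomposition of \cite{FJM}. A rigid motion is a map $x\mapsto Rx+c$ with $R\in\SO(n)$.

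\begin{lemma}\label{lemma:rigid}
Let $\Omega'\Subset\Omega$ be a Lipschitz domain. Suppose $y\in W^{1,1}(\Omega)$ satisfies $\dist(\nabla y,\SO(n))\le f+h$ with $0\le f\le1$ and $0\le h\in L^1(\Omega)$. Then $y=\rho+a+b$ on $\Omega'$, where $\rho$ is a rigid motion and
\[ \|a\|_{W^{1,p}(\Omega')}\le C(\|f\|_{L^p}+\|h\|_{L^1}),\qquad\|b\|_{L^1(\Omega')}+\|\nabla b\|_{L^{1,\infty}(\Omega')}\le C\|h\|_{L^1}, \]
with $C=C(\Omega,\Omega',p)$.
\end{lemma}

\begin{proof}
Where $|\nabla y|>2\sqrt n+2$ we have $|\nabla y|\le2h$. By Theorem~\ref{theo:trunc} with $r=1$ and Poincar\'e's inequality, there is $\bar y$ with $|\nabla\bar y|\le C$ and $\|y-\bar y\|_{W^{1,1}}\le C\|h\|_{L^1}$. We include $y-\bar y$ in $b$ and replace $h$ by $h+|\nabla y-\nabla\bar y|$. So we may assume $|\nabla y|\le C$.

Then $|\nabla y-\cof\nabla y|\le C(f+h)$, and $\nabla y-\cof\nabla y=G_1+G_2$ with bounded fields satisfying $|G_1|\le Cf$ and $|G_2|\le Ch$. Extend them by zero and solve $\Delta z_i=\DIV G_i$ by convolving $G_i$ with the gradient of the fundamental solution. Young's inequality and the Calder\'on--Zygmund estimates give
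\[ \|z_1\|_{W^{1,p}(\Omega)}\le C\|f\|_{L^p},\qquad\|z_2\|_{L^1(\Omega)}+\|\nabla z_2\|_{L^{1,\infty}}\le C\|h\|_{L^1}. \]
Since $\DIV\cof\nabla y=0$, the map $w=y-z_1-z_2$ is harmonic in $\Omega$. With $\mu=\dist(\nabla w,\SO(n))$ and $K=\|f\|_{L^p}+\|h\|_{L^1}$, we have $\int_\Omega\mu^{1/2}\le CK^{1/2}$.

Choose $\Omega'\Subset\Omega''\Subset\Omega$ and put $d=d_{\Omega''}$. Let $x\in\Omega''$ maximize $d^{2n}\mu$. On $B=B(x,d(x)/2)$ we have $\mu\le4^n\mu(x)$. The mean value property and Theorem~\ref{theo:fjm} yield
\[ \mu(x)^2\le C\fint_B\mu^2\le C\mu(x)^{3/2}d(x)^{-n}K^{1/2}. \]
Thus $d^{2n}\mu\le CK$ on $\Omega''$, and $\mu\le CK$ on $\Omega'$. Theorem~\ref{theo:fjm} on $\Omega'$ gives $\rho$ with $\|w-\rho\|_{W^{1,p}(\Omega')}\le CK$. Take $a=w-\rho+z_1$ and $b=z_2$.
\end{proof}

To reach the boundary we use chains of balls. For $x\in\overline\Omega$ let $j$ be the first index with $x\in N_j$. For $0<\tau\le t_*$, $k\ge0$ and $h\ge0$ define
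\[ t_k=(1-\kappa/4)^k\tau,\qquad B_k(x)=B(x+t_k\nu_j,\kappa t_k),\qquad P_\tau h(x)=\sum_{k\ge0}t_k^{1-n}\int_{2B_k(x)}h . \]
By \eqref{eq:cone}, $2B_k(x)\subset B(x,2t_k)\cap\{d_\Omega\ge2\kappa t_k\}$. If $x\in\partial\Omega$, then $2B_k(x)$ lies in the layer $\{2\kappa t_k\le d_\Omega\le2t_k\}$, and these layers have bounded overlap. Since $\Hn(\partial\Omega\cap B(x',t))\le Ct^{n-1}$, Fubini's theorem gives
\begin{equation}\label{eq:P}
\|P_\tau h\|_{L^1(\Omega)}\le C\tau\|h\|_{L^1(\Omega)},\qquad\|P_\tau h\|_{L^1(\partial\Omega)}\le C\int_{\Omega\cap\{d_\Omega\le2\tau\}}h\,dx .
\end{equation}
Estimates of the type \eqref{eq:kohn} below go back to Kohn \cite{Kohn}.

\begin{lemma}\label{lemma:chain}
Let $y\in W^{1,1}(\Omega)$, $e=\dist(\nabla y,\SO(n))$ and $0<\tau\le t_*$. For a.e.\ $x\in\Omega$, and for $\Hn$-a.e.\ $x\in\partial\Omega$,
\begin{equation}\label{eq:chain}
|y(x)-x-c|\le C\fint_{B_0(x)}|y-\id-c|+CP_\tau e(x)\qquad\text{for all }c\in\R^n.
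\end{equation}
Moreover, there is a rigid motion $\rho$ with
\begin{equation}\label{eq:kohn}
\|y-\rho\|_{L^1(\Omega)}+\|y-\rho\|_{L^1(\partial\Omega)}\le C\|e\|_{L^1(\Omega)} .
\end{equation}
The constants do not depend on $y$ or $\tau$.
\end{lemma}

\begin{proof}
Write $B_k=B_k(x)$ and $I_k=t_k^{1-n}\int_{2B_k}e$. Lemma~\ref{lemma:rigid} for concentric balls with $f=0$, together with scaling, gives rigid motions $\rho_k$ with $\fint_{B_k}|y-\rho_k|\le CI_k$.

Every affine map $l$ satisfies $|l(x)|\le C\fint_B|l|$ if $B\subset B(x,2t_k)$ is a ball of radius at least $\kappa t_k/2$. As $B_k\cap B_{k+1}$ contains such a ball, $|\rho_k(x)-\rho_{k+1}(x)|\le C(I_k+I_{k+1})$. In the same way,
\[ |\rho_k(x)-y(x)|\le CI_k+C\fint_{B_k}|y-y(x)|,\qquad|\rho_0(x)-x-c|\le CI_0+C\fint_{B_0}|y-\id-c| . \]
For almost every $x$, in either sense, $\sum_kI_k<\infty$ and $\fint_{B_k}|y-y(x)|\to0$. On the boundary the latter is the Lebesgue point property of traces. So $\rho_k(x)\to y(x)$, and summation over $k$ proves \eqref{eq:chain}.

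For \eqref{eq:kohn}, take $\rho$ from Lemma~\ref{lemma:rigid} with $\Omega'=\Omega_0$ and $f=0$. Apply \eqref{eq:chain} to $\rho^{-1}\circ y$ with $\tau=t_*$ and $c=0$. Then use $B_0(x)\subset\Omega_0$ and \eqref{eq:P}.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $u_\eps\in W^{1,1}(\Omega)$ be bounded in $L^1(\Omega)$. Suppose $e_\eps(u_\eps)\le f_\eps+h_\eps$ with $0\le f_\eps\le1/\eps$, $\|f_\eps\|_{L^p}\le K$, $h_\eps\ge0$ and $\|h_\eps\|_{L^1}\to0$. Then, for a subsequence, there are $u,w_\eps\in W^{1,p}(\Omega)$ such that
\begin{enumerate}
\item $w_\eps\weakly u$ in $W^{1,p}(\Omega)$ and $\nabla w_\eps-\nabla u_\eps\to0$ in measure,
\item $u_\eps\to u$ in $L^1(\Omega)$ and in $L^1(\partial\Omega)$.
\end{enumerate}
\end{prop}

\begin{proof}
Exhaust $\Omega$ by smooth domains $\Omega_l\Subset\Omega$, $l\ge1$, and apply Lemma~\ref{lemma:rigid} to $\id+\eps u_\eps$ on each of them. By the $L^1$-bound, the resulting affine maps $(\rho_\eps-\id)/\eps$ are bounded. So $u_\eps=a^l_\eps+b^l_\eps$ on $\Omega_l$, where $a_\eps^l$ is bounded in $W^{1,p}(\Omega_l)$, $b^l_\eps\to0$ in $L^1(\Omega_l)$ and $\nabla b_\eps^l\to0$ in measure. For a diagonal subsequence, $u_\eps\to u$ in $L^1_{\rm loc}(\Omega)$ and $a^l_\eps\weakly u$ in $W^{1,p}(\Omega_l)$ for all $l$.

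Apply Lemma~\ref{lemma:decomp} to $a_\eps^l-u$ and diagonalize again. We obtain $\tilde w^l_\eps\weakly0$ in $W^{1,p}_0(\Omega_l)$ such that $(|\nabla\tilde w_\eps^l|^p)_\eps$ is equi-integrable and $\nabla(u+\tilde w^l_\eps)-\nabla u_\eps\to0$ in measure on $\Omega_l$. In particular $\eps|\nabla u_\eps|^2\to0$ in measure. By \eqref{eq:taylor}, $(|\E(u+\tilde w_\eps^l)|-f_\eps)^+$ tends to zero in measure on $\Omega_l$, and hence in $L^p(\Omega_l)$ by equi-integrability. Therefore
\[ \|\E u\|_{L^p(\Omega_l)}\le\limsup_{\eps\to0}\|\E(u+\tilde w^l_\eps)\|_{L^p(\Omega_l)}\le K\qquad\text{for all }l. \]
Korn's inequality on $\Omega$ gives $u\in W^{1,p}(\Omega)$. Applied to $\tilde w^l_\eps$, extended by zero, it gives $\limsup_\eps\|\tilde w_\eps^l\|_{W^{1,p}(\Omega)}\le CK$ with $C$ independent of $l$. So (a) holds for $w_\eps=u+\tilde w_\eps^{l(\eps)}$ if $l(\eps)\to\infty$ slowly enough.

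For (b), telescoping the mean values of $u$ on the balls $B_k(x)$ and using Poincar\'e's inequality gives $\fint_{B_0(x)}|u-u(x)|\le CP_\tau|\nabla u|(x)$. Hence \eqref{eq:chain} with $c=\eps u(x)$ yields
\[ |u_\eps(x)-u(x)|\le C\fint_{B_0(x)}|u_\eps-u|+CP_\tau(|\nabla u|+f_\eps+h_\eps)(x), \]
a.e.\ in $\Omega$ and $\Hn$-a.e.\ on $\partial\Omega$. For fixed $\tau$, the first term tends to zero uniformly in $x$. The functions $|\nabla u|+f_\eps+h_\eps$ are equi-integrable. We integrate, use \eqref{eq:P}, and let first $\eps$ and then $\tau$ tend to zero.
\end{proof}

We record three more facts. First, let $\F_\eps(u)<\infty$ and $G=\{|H_\eps u|\le r_\eps\}$. Since $\eps e_\eps(u)=|\exp(\eps H_\eps u)-\Id|$, for small $\eps$ we have $e_\eps(u)\le2|H_\eps u|\le1/\eps$ on $G$ and $e_\eps(u)\ge r_\eps/2$ outside $G$. By (NL4) and \eqref{eq:reps} there are $M_\eps\to\infty$, independent of $u$, with
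\begin{equation}\label{eq:lower}
\begin{aligned}
\F_\eps(u)&\ge\int_GU_\eps(x,H_\eps u)\,dx+M_\eps\int_{\Omega\setminus G}e_\eps(u)\,dx-\omega_\eps\\
&\ge2^{-p}\alpha\int_Ge_\eps(u)^p\,dx+M_\eps\int_{\Omega\setminus G}e_\eps(u)\,dx-C .
\end{aligned}
\end{equation}
Second, Theorem~\ref{theo:fjm} and the equivalence of norms on affine maps give
\begin{equation}\label{eq:nlkorn}
\|u\|_{W^{1,p}}\le C(\|e_\eps(u)\|_{L^p}+\|u\|_{L^1})\qquad\text{for }u\in W^{1,p}(\Omega).
\end{equation}
Third, put $\eta_\eps=\eps+\sup_D|g_\eps-g|$ and
\begin{equation}\label{eq:gamma}
\gamma_\eps=(g_\eps-g)\max\{0,1-\dist(\cdot,D)/\eta_\eps\},
\end{equation}
with $\gamma_\eps=0$ if $D=\emptyset$. These functions are uniformly Lipschitz and equal $g_\eps-g$ on $D$. They tend to zero in $W^{1,p}(\Omega)$, because $|D|=0$.

\begin{proof}[Proof of the inequality $\Gli\F_\eps\ge\Gli\G_\eps$]
Let $u_\eps\to u$ in $L^q(\Omega)$. Passing to a subsequence, we may assume that $\F_\eps(u_\eps)$ converges to its lower limit and that this limit is finite. Let $G_\eps=\{|H_\eps u_\eps|\le r_\eps\}$. By \eqref{eq:lower}, $|\Omega\setminus G_\eps|\to0$, and Proposition~\ref{prop:rigid} applies with $f_\eps=\chi_{G_\eps}e_\eps(u_\eps)$ and $h_\eps=e_\eps(u_\eps)-f_\eps$.

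We have $u\in g+W^{1,p}_D(\Omega)$. For $s=1$ this follows from the convergence of the traces and the regularity of $D$. For $s=p$, \eqref{eq:pcoerc} and \eqref{eq:nlkorn} show that $u_\eps-g-\gamma_\eps\in W^{1,p}_D(\Omega)$ converges weakly to $u-g$.

By Proposition~\ref{prop:rigid}(a) and \eqref{eq:taylor}, $H_\eps u_\eps-\E w_\eps\to0$ in measure. Lemma~\ref{lemma:linmatch} with $Z_\eps=H_\eps u_\eps$ shows that $u\in\A$ and provides $v_\eps\in\A$ with $v_\eps\to u$ in $L^q(\Omega)$. The sets $S_\eps=(\Omega\setminus G_\eps)\cup\{\E v_\eps\ne H_\eps u_\eps\}$ satisfy $|S_\eps|\to0$. From (L), equi-integrability and \eqref{eq:lower} we conclude that
\[ \G_\eps(v_\eps)\le\int_{G_\eps}U_\eps(x,H_\eps u_\eps)\,dx+\beta\int_{S_\eps}(2+|\nabla v_\eps|^p)\,dx\le\F_\eps(u_\eps)+o(1).\qedhere \]
\end{proof}

\subsection{Recovery sequences}

If $D\ne\partial\Omega$, we fix $\vartheta\in C_c^\infty(\R^n\setminus D;\R^n)$ with $\int_\Omega\DIV\vartheta\,dx=1$. Such a field exists because $\chi_\Omega$ is not a.e.\ constant near a point of $\partial\Omega\setminus D$. The following is the nonlinear counterpart of Lemma~\ref{lemma:linmatch}.

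\begin{prop}\label{prop:match}
Let $v_\eps\in\A$ with $v_\eps\weakly u$ in $W^{1,p}(\Omega)$, and let $L_\eps\to\infty$. For a subsequence there are $u_\eps:\R^n\to\R^n$ such that
\begin{enumerate}
\item $\Lip(u_\eps)\le L_\eps$, $u_\eps=g_\eps$ on $D$, and $\det(\Id+\eps\nabla u_\eps)=1$ a.e.\ in $\Omega$,
\item $u_\eps\weakly u$ in $W^{1,p}(\Omega)$, and $(|\nabla u_\eps|^p)$ is equi-integrable on $\Omega$,
\item $|\{x\in\Omega:H_\eps u_\eps\ne\E v_\eps\}|\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\Lambda_\eps\to\infty$ with $\Lambda_\eps/L_\eps\to0$ and $\eps\Lambda_\eps^2\to0$. As $u\in\A$, there are $\zeta_\eps\in C_c^\infty(\R^n\setminus D)$ with $\zeta_\eps\to u-g$ in $W^{1,p}(\Omega)$. By repeating terms we arrange that $\Lip(\zeta_\eps)\le\Lambda_\eps$. Let $\tilde w_\eps$ be obtained from $v_\eps-u$ by Lemma~\ref{lemma:decomp}, with $\Lip(\tilde w_\eps)\le\Lambda_\eps$. With $\gamma_\eps$ from \eqref{eq:gamma}, set
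\[ u'_\eps=g+\gamma_\eps+\zeta_\eps+\tilde w_\eps . \]
These functions equal $g_\eps$ on $D$ and satisfy (b). Moreover, $\Lip(u_\eps')\le C\Lambda_\eps$, and $\nabla u'_\eps-\nabla v_\eps\to0$ in measure. By Vitali's theorem, $\DIV u'_\eps\to0$ in $L^p(\Omega)$.

We may assume that $\int_\Omega\det(\Id+\eps\nabla u'_\eps)\,dx=|\Omega|$. If $D=\partial\Omega$, this follows from (B2). Otherwise \eqref{eq:taylor} gives
\[ \frac1\eps\int_\Omega\big(\det(\Id+\eps\nabla(u'_\eps+t\vartheta))-1\big)\,dx=t+o(1) \]
uniformly for $|t|\le1$. The left hand side therefore has a zero $t_\eps\to0$, and we replace $u'_\eps$ by $u'_\eps+t_\eps\vartheta$.

Apply Theorem~\ref{theo:corr} to $\id+\eps u'_\eps$, with $q=p$ and $\delta=C\eps\Lambda_\eps$. This yields $y_\eps=\id+\eps u''_\eps$ with $\det\nabla y_\eps=1$ in $\Omega$, $u''_\eps=u'_\eps$ outside $\Omega$, $\Lip(u''_\eps)\le C\Lambda_\eps$ and
\[ \|\nabla u''_\eps-\nabla u'_\eps\|_{L^p}\le C\|\DIV u'_\eps\|_{L^p(\Omega)}+C\eps\Lambda_\eps^2\to0 . \]
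So $u''_\eps$ satisfies (a) and (b), and $H_\eps u''_\eps-\E v_\eps\to0$ in measure.

Finally choose $\tau_\eps\to0$ such that $E_\eps=\{|H_\eps u''_\eps-\E v_\eps|\le\tau_\eps\}$ satisfies $|\Omega\setminus E_\eps|\to0$. Write $\nabla y_\eps=R_\eps\exp(\eps H_\eps u''_\eps)$ with $R_\eps(x)\in\SO(n)$, and put $F_\eps=R_\eps\exp(\eps\E v_\eps)$. On $E_\eps$ we have $F_\eps\in\SL(n)$ and $|F_\eps-\nabla y_\eps|\le C\eps\tau_\eps$. Lemma~\ref{lemma:lusin}(b) with $\sigma=\tau_\eps^{1/4}$ gives a map $\id+\eps u_\eps$ whose gradient equals $F_\eps$ outside a set of vanishing measure. This proves (c). Since $\Lip(u_\eps-u''_\eps)\le C\tau_\eps^{1/2}$, properties (a) and (b) are retained for small $\eps$.
\end{proof}

\begin{proof}[Proof of the inequality $\Gli\F_\eps\le\Gli\G_\eps$]
Let $v_\eps\to u$ in $L^q(\Omega)$. We may assume that $\G_\eps(v_\eps)$ converges to a finite limit. By (L) and Korn's inequality, $v_\eps\weakly u$ in $W^{1,p}(\Omega)$. Take $u_\eps$ from Proposition~\ref{prop:match}, with $L_\eps$ replaced by $\min\{L_\eps,r_\eps/2\}$. Then $|H_\eps u_\eps|\le2|\nabla u_\eps|\le r_\eps$ for small $\eps$. With $S_\eps=\{H_\eps u_\eps\ne\E v_\eps\}$, \eqref{eq:reps} and (L) give
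\begin{align*}
\F_\eps(u_\eps)&\le\int_\Omega U_\eps(x,H_\eps u_\eps)\,dx+\omega_\eps\\
&\le\G_\eps(v_\eps)+C\int_{S_\eps}(1+|\nabla u_\eps|^p)\,dx+\omega_\eps=\G_\eps(v_\eps)+o(1).
\end{align*}
The maps $u_\eps$ belong to each of the admissible classes in Theorem~\ref{theo:main}. The proof of that theorem is complete.
\end{proof}

\subsection{Compactness}

\begin{proof}[Proof of Theorem~\ref{theo:compact}]
If $\Hn(D)>0$, then $\|\rho-\id\|_{L^1(\Omega)}\le C\|\rho-\id\|_{L^1(D)}$ for all rigid motions $\rho$, by \cite[Lemma 4.3]{JS}. Combining this with \eqref{eq:kohn} and the boundary condition, we get
\begin{equation}\label{eq:apriori}
\|u\|_{L^1(\Omega)}\le C(1+\|e_\eps(u)\|_{L^1(\Omega)})\qquad\text{for }u\in\A_\eps .
\end{equation}
If $D=\emptyset$, the same bound follows from \eqref{eq:kohn} after composition with a rigid motion, which does not change the energy.

By \eqref{eq:lower}, $(u_\eps)$ is thus bounded in $L^1(\Omega)$, and Proposition~\ref{prop:rigid} gives a convergent subsequence. The limit belongs to $\A$, as was shown in the proof of the liminf-inequality. For $s=p$, boundedness in $W^{1,p}(\Omega)$ follows from \eqref{eq:pcoerc} and \eqref{eq:nlkorn}.
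\end{proof}

\subsection{Low energy sequences}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
We first check that $\A\ne\emptyset$. If $D=\partial\Omega$, then $\int_\Omega\DIV g=\lim_\eps\int_\Omega\DIV g_\eps=0$ by (B1), (B2) and \eqref{eq:taylor}. Otherwise we achieve $\int_\Omega\DIV g=0$ by adding a multiple of $\vartheta$. In both cases $g-\B_\Omega\DIV g\in\A$. By (L) and Theorem~\ref{theo:main} with $q=s$, the infima are bounded from above for small $\eps$.

For each $\eta>0$ and all small $\eps$ we have $\|u\|_{L^s}\le\eta\F_\eps(u)+C_\eta$. For $s=1$ this follows from \eqref{eq:apriori} and \eqref{eq:lower}. For $s=p$ we also use \eqref{eq:pcoerc} and \eqref{eq:nlkorn}. Hence the total energy is at least $\frac12\F_\eps-C$. So the infima are bounded, and low energy sequences are relatively compact in $L^s(\Omega)$ by Theorem~\ref{theo:compact}. The load terms converge continuously on $L^s(\Omega)$. The assertions now follow from Theorem~\ref{theo:main} and the fundamental theorem of $\Gamma$-convergence.
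\end{proof}

\section{Applications}

\subsection{Homogenization}

By Theorem~\ref{theo:main} it remains to compute the $\Gamma$-limit of $\G_\eps$. We reduce this to an unconstrained problem by penalizing the divergence as in \cite{Braides,JS} and adding a small coercive term as in \cite{JS14}.

\begin{lemma}\label{lemma:pen}
Put $f_{\eps,k}(x,X)=U_\eps(x,X_{\rm ils})+k|\tr X|^p+k^{-1}|X|^p$. Suppose that for every $k\in\N$ the functionals $\int_\Omega f_{\eps,k}(x,\nabla u)\,dx$, defined on all of $W^{1,p}(\Omega)$, $\Gamma$-converge with respect to $L^p$ to some $\I_k$. Then $\lim_k\I_k(u)$ exists for $u\in\A$. The $\G_\eps$ $\Gamma$-converge to this limit on $\A$ and to $\infty$ elsewhere.
\end{lemma}

\begin{proof}
Let $v_\eps\to u$ with $\G_\eps(v_\eps)$ bounded. By Korn's inequality $(v_\eps)$ is bounded in $W^{1,p}(\Omega)$. So $u\in\A$ and $\liminf_\eps\G_\eps(v_\eps)\ge\I_k(u)-C/k$ for all $k$. Thus $\Gli\G_\eps(u)\ge\limsup_k\I_k(u)$.

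Now let $u\in\A$, so that $\sup_k\I_k(u)<\infty$. From any given subsequence we can select $\eps_k\to0$ and $w_k\to u$ in $L^p$ with $\int_\Omega f_{\eps_k,k}(x,\nabla w_k)\,dx\le\I_k(u)+1/k$. Then $\DIV w_k\to0$ in $L^p$, and $w_k\weakly u$ in $W^{1,p}(\Omega)$ by Korn's inequality. Restrict $k$ to a subsequence realizing $\liminf_k\I_k(u)$, and apply Lemma~\ref{lemma:linmatch} with $Z_k=(\nabla w_k)_{\rm ils}$. We obtain $v_k\in\A$ with $v_k\weakly u$ and
\[ \G_{\eps_k}(v_k)\le\int_\Omega U_{\eps_k}(x,Z_k)\,dx+o(1)\le\I_k(u)+o(1). \]
As the initial subsequence was arbitrary, $\Gls\G_\eps(u)\le\liminf_k\I_k(u)$.
\end{proof}

Let now $W_\eps$ and $V$ be defined for $x\in\R^n$ and be $Q$-periodic in $x$. Assume that (NL1)--(NL4), (L) and (C) hold on $Q$ with $U_\eps=V$. Consider the multicell formulae
\begin{align*}
W_{\eps,\hom}(X)&=\inf_{m\in\N}\ \inf\Big\{\fint_{mQ}W_\eps(x,X+\nabla\varphi)\,dx:\varphi\text{ Lipschitz},\ \varphi=0\text{ on }\partial(mQ)\Big\},\\
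V_{\hom}(Z)&=\inf_{m\in\N}\ \inf\Big\{\fint_{mQ}V(x,Z+\E\varphi)\,dx:\varphi\in W^{1,p}_0(mQ),\ \DIV\varphi=0\Big\},
\end{align*}
where $mQ=(0,m)^n$. The first is the formula studied in \cite{RS}. The next theorem extends the periodic commutability results of \cite{MN,JS14} to incompressible materials.

\begin{theo}\label{theo:hom}
Under these assumptions the following holds.
\begin{enumerate}
\item Let $\delta_\eps>0$ be any null sequence, and let the boundary conditions be as in Theorem~\ref{theo:main}. The functionals $\F_\eps$ with densities $W_\eps(x/\delta_\eps,\cdot)$ $\Gamma$-converge to $\int_\Omega V_{\hom}(\E u)\,dx$ on $\A$ and to $\infty$ elsewhere.
\item For all $Z\in\Mils$ we have $\lim_{\eps\to0}\eps^{-p}W_{\eps,\hom}(e^{\eps Z})=V_{\hom}(Z)$.
\end{enumerate}
\end{theo}

\begin{proof}
(a) By periodicity, (C) holds on $\Omega$ with $U_\eps(x,Z)=V(x/\delta_\eps,Z)$. By Theorem~\ref{theo:classical}, Lemma~\ref{lemma:pen} applies with $\I_k(u)=\int_\Omega f_k(\nabla u)\,dx$, where $f_k$ is quasiconvex and independent of $\Omega$ and $(\delta_\eps)$.

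Taking $D=\emptyset$ and linear $u$, we see that $f(X)=\lim_kf_k(X)$ exists for trace-free $X$. It depends only on $X_{\rm sym}$, since $\G_\eps$ is then invariant under adding skew-symmetric linear maps. For trace-free $X$ we have $|f_k(X)|\le C(1+|X|^p)$. By dominated convergence, the $\Gamma$-limit on $\A$ is $\int_\Omega f(\E u)\,dx$, for all admissible boundary conditions.

To identify $f$, take $\Omega=Q$, $D=\partial Q$, $g(x)=Zx$ and the periods $1/m$. By quasiconvexity of the $f_k$, the minimum of the $\Gamma$-limit is $f(Z)$. The linearized functionals are equicoercive, and their infima are the inner infima $a_m$ in the definition of $V_{\hom}(Z)$. Hence $a_m\to f(Z)$. Periodic repetition of test functions gives $a_{lm}\le a_m$ for $l\in\N$, so $f(Z)=\inf_ma_m=V_{\hom}(Z)$. Theorem~\ref{theo:main} now proves (a).

(b) By (C) and (NL1), $W_{\eps,\hom}(e^{\eps Z})$ is finite for small $\eps$. Using periodic repetition again, choose $m_\eps\ge1/\eps$ for which the inner infimum is within $\eps^{p+1}$ of this value. Take $\Omega=Q$, $D=\partial Q$, $\delta_\eps=1/m_\eps$ and $g_\eps(x)=\eps^{-1}(e^{\eps Z}-\Id)x$. The claim follows from (a) and Corollary~\ref{cor:min}, applied with $s=1$, without loads, in the class of Lipschitz maps.
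\end{proof}

\subsection{Relaxation}

\begin{proof}[Proof of Corollary~\ref{cor:relax}]
The $\Gamma$-limit of a constant sequence is its lower semicontinuous envelope, so the first claim follows from Theorem~\ref{theo:main}.

Let $V$ be Carath\'eodory and denote the $\eps$-independent integrands of Lemma~\ref{lemma:pen} by $\hat f_k$. By Theorem~\ref{theo:classical}, the lemma applies with $\I_k(u)=\int_\Omega\hat f_k^{\rm qc}(x,\nabla u)\,dx$. For a.e.\ $x_0$, apply the proof of Theorem~\ref{theo:hom}(a) to the homogeneous density $V(x_0,\cdot)$. It shows that, for trace-free $X$, $\hat f_k^{\rm qc}(x_0,X)$ converges to the multicell formula of this density at $X_{\rm sym}$. By scaling and the density statement in Theorem~\ref{theo:bog}, that value is $V^{\rm iqc}(x_0,X_{\rm sym})$. Dominated convergence concludes the proof.
\end{proof}

\subsection{Sharpness of the coercivity condition}

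Incompressibility does not prevent slip. The following example shows that (NL4) is at the threshold where slip becomes energetically possible.

\begin{prop}\label{prop:sharp}
For every $M>0$ there are densities that satisfy (NL1)--(NL3), (L), (C) and the inequality in (NL4) with this $M$, but for which the conclusion of Theorem~\ref{theo:main} fails.
\end{prop}

\begin{proof}
Let $\Omega=(-1,1)^n$ and $D=\emptyset$. For $X\in\SL(n)$ and $d=\dist(X,\SO(n))$, put
\[ W_\eps(X)=\min\{d^p,\ 1+M\eps^{p-1}d\}. \]
Then (C) holds with $U_\eps(Z)=|Z|^p$, and the inequality in (NL4) holds with $r=M^{1/(p-1)}$. The simple shears $u_\eps(x)=\min\{\max\{\eps^{-p}x_n,0\},1\}\,e_1$ satisfy $\det(\Id+\eps\nabla u_\eps)=1$. Their energy density is at most $1+M$ on a layer of volume $2^{n-1}\eps^p$ and vanishes elsewhere. Thus $\F_\eps(u_\eps)\le2^{n-1}(1+M)$. But $u_\eps$ converges in $L^q(\Omega)$ to $u=\chi_{\{x_n>0\}}e_1\notin W^{1,p}(\Omega)$, and $\Gli\G_\eps(u)=\infty$.
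\end{proof}

\appendix
\section{Appendix}

We state the known results used above. In each of them $\Omega$ is an arbitrary bounded Lipschitz domain.

\subsection{Rigidity and Korn's inequality}

Part (a) below is proved in \cite{FJM}; see \cite{CS} for general exponents. For (b) see, e.g., \cite{DRS}.

\begin{theo}\label{theo:fjm}
Let $1<r<\infty$.
\begin{enumerate}
\item For each $y\in W^{1,r}(\Omega)$ there is a rigid motion $\rho$ with $\|y-\rho\|_{W^{1,r}}\le C\|\dist(\nabla y,\SO(n))\|_{L^r}$. The constant in the bound for $\nabla(y-\rho)$ is invariant under translation and scaling of $\Omega$.
\item If $u\in W^{1,r}_{\rm loc}(\Omega)$ and $\E u\in L^r(\Omega)$, then $u\in W^{1,r}(\Omega)$ and $\|u\|_{W^{1,r}}\le C(\|\E u\|_{L^r}+\|u\|_{L^1})$.
\end{enumerate}
\end{theo}

\subsection{Truncation}

\begin{theo}[{\cite[Proposition A.1]{FJM}}]\label{theo:trunc}
Let $1\le r<\infty$, $u\in W^{1,r}(\Omega)$ and $\lambda>0$. There is $u_\lambda$ with $\|\nabla u_\lambda\|_{L^\infty}\le C\lambda$ and
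\[ \lambda^r|\{u_\lambda\ne u\}|+\|\nabla u_\lambda-\nabla u\|_{L^r}^r\le C\int_{\{|\nabla u|>\lambda\}}|\nabla u|^r\,dx . \]
\end{theo}

We use the decomposition lemma of Fonseca, M\"uller and Pedregal in the following form.

\begin{lemma}\label{lemma:decomp}
Let $w_j\weakly0$ in $W^{1,p}(\Omega)$ and $\Lambda_j\to\infty$. For a subsequence there are $\tilde w_j$, vanishing outside $\Omega$, such that $\Lip(\tilde w_j)\le\Lambda_j$, $\tilde w_j\weakly0$ in $W^{1,p}(\Omega)$, $(|\nabla\tilde w_j|^p)$ is equi-integrable, and $|\{x\in\Omega:\tilde w_j\ne w_j\}|\to0$.
\end{lemma}

\begin{proof}
By \cite[Lemma 1.2]{FMP}, for a subsequence there are functions with the last three properties. Truncate them at the level $\lambda_j=\Lambda_j^{1/3}$ by Theorem~\ref{theo:trunc}. By equi-integrability this changes the gradients by $o(1)$ in $L^p$. So the truncations $z_j$ retain the three properties, and $\|z_j\|_{W^{1,\infty}}\le C\lambda_j$. Choose $k_j\to\infty$ with $k_j\le\lambda_j$ and $k_j\|z_j\|_{L^p}\to0$. For large $j$, the functions $\tilde w_j=\min\{1,k_jd_\Omega\}z_j$ are as required.
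\end{proof}

\subsection{Bogovskii operator}

\begin{theo}[{\cite[Sections III.3 and III.4]{Galdi}}]\label{theo:bog}
Let $1<r<\infty$. There is a bounded linear operator $\B_\Omega$ from the functions of mean zero in $L^r(\Omega)$ to $W^{1,r}_0(\Omega;\R^n)$ with $\DIV\B_\Omega f=f$. If $f\in C_c^\infty(\Omega)$, then $\B_\Omega f\in C_c^\infty(\Omega)$ and $\|\B_\Omega f\|_{W^{2,r}}\le C\|f\|_{W^{1,r}}$. In particular, for $r>n$, $\|\B_\Omega f\|_{C^1}\le C\|f\|_{C^1}$. The solenoidal fields in $C_c^\infty(\Omega)$ are dense among the solenoidal fields in $W^{1,r}_0(\Omega)$.
\end{theo}

\subsection{Unconstrained homogenization and relaxation}

\begin{theo}[{\cite[Chapter 14]{BD}, \cite[Chapter 9]{Dac}}]\label{theo:classical}
Let $f$ be a Borel function with $c|X|^p-C\le f(x,X)\le C(1+|X|^p)$, where $c>0$. Equip $W^{1,p}(\Omega)$ with the $L^p$-topology.
\begin{enumerate}
\item If $f$ is $Q$-periodic in $x$, then $\int_\Omega f(x/\delta,\nabla u)\,dx$ $\Gamma$-converges as $\delta\to0$ to $\int_\Omega f_{\hom}(\nabla u)\,dx$, where $f_{\hom}$ is quasiconvex and independent of $\Omega$.
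\item If $f$ is Carath\'eodory, the lower semicontinuous envelope of $\int_\Omega f(x,\nabla u)\,dx$ is $\int_\Omega f^{\rm qc}(x,\nabla u)\,dx$, where $f^{\rm qc}(x,\cdot)$ is the quasiconvex envelope of $f(x,\cdot)$.
\end{enumerate}
\end{theo}

\begin{thebibliography}{99}
\small

\bibitem{ABK} V.~Agostiniani, T.~Blass, K.~Koumatos. From nonlinear to linearized elasticity via $\Gamma$-convergence: the case of multiwell energies satisfying weak coercivity conditions. \emph{Math. Models Methods Appl. Sci.} 25 (2015).

\bibitem{ADD} V.~Agostiniani, G.~Dal Maso, A.~DeSimone. Linear elasticity obtained from finite elasticity by $\Gamma$-convergence under weak coerciveness conditions. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 29 (2012).

\bibitem{Alberti} G.~Alberti. A Lusin type theorem for gradients. \emph{J. Funct. Anal.} 100 (1991).

\bibitem{Braides} A.~Braides. Relaxation of functionals with constraints on the divergence. \emph{Ann. Univ. Ferrara} 33 (1987).

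\bibitem{BD} A.~Braides, A.~Defranceschi. \emph{Homogenization of Multiple Integrals.} Oxford University Press, 1998.

\bibitem{BDF} D.~Breit, L.~Diening, M.~Fuchs. Solenoidal Lipschitz truncation and applications in fluid mechanics. \emph{J. Differential Equations} 253 (2012).

\bibitem{BK} D.~Burago, B.~Kleiner. Separated nets in Euclidean space and Jacobians of biLipschitz maps. \emph{Geom. Funct. Anal.} 8 (1998).

\bibitem{Caf} L.~A.~Caffarelli. Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation. \emph{Ann. of Math.} 131 (1990).

\bibitem{CJ} A.~Clop, H.~Jylh\"a. Sobolev regular flows of non-Lipschitz vector fields. \emph{J. Differential Equations} 266 (2019).

\bibitem{CDM} S.~Conti, G.~Dolzmann, S.~M\"uller. Korn's second inequality and geometric rigidity with mixed growth conditions. \emph{Calc. Var. Partial Differential Equations} 50 (2014).

\bibitem{CS} S.~Conti, B.~Schweizer. Rigidity and Gamma convergence for solid-solid phase transitions with $\SO(2)$ invariance. \emph{Comm. Pure Appl. Math.} 59 (2006).

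\bibitem{Dac} B.~Dacorogna. \emph{Direct Methods in the Calculus of Variations.} 2nd ed., Springer, 2008.

\bibitem{DM} B.~Dacorogna, J.~Moser. On a partial differential equation involving the Jacobian determinant. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990).

\bibitem{DNP} G.~Dal Maso, M.~Negri, D.~Percivale. Linearized elasticity as $\Gamma$-limit of finite elasticity. \emph{Set-Valued Anal.} 10 (2002).

\bibitem{DRS} L.~Diening, M.~R\r{u}\v{z}i\v{c}ka, K.~Schumacher. A decomposition technique for John domains. \emph{Ann. Acad. Sci. Fenn. Math.} 35 (2010).

\bibitem{FMP} I.~Fonseca, S.~M\"uller, P.~Pedregal. Analysis of concentration and oscillation effects generated by gradients. \emph{SIAM J. Math. Anal.} 29 (1998).

\bibitem{FJM} G.~Friesecke, R.~D.~James, S.~M\"uller. A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. \emph{Comm. Pure Appl. Math.} 55 (2002).

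\bibitem{Galdi} G.~P.~Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations.} 2nd ed., Springer, 2011.

\bibitem{GN} A.~Gloria, S.~Neukamm. Commutability of homogenization and linearization at identity in finite elasticity and applications. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011).

\bibitem{GGH} P.~Goldstein, Z.~Grochulska, P.~Haj{\l}asz. Constructing diffeomorphisms and homeomorphisms with prescribed derivative. arXiv:2312.13078.

\bibitem{Grafakos} L.~Grafakos. \emph{Classical Fourier Analysis.} 3rd ed., Springer, 2014.

\bibitem{JS14} M.~Jesenko, B.~Schmidt. Closure and commutability results for $\Gamma$-limits and the geometric linearization and homogenization of multiwell energy functionals. \emph{SIAM J. Math. Anal.} 46 (2014).

\bibitem{JS} M.~Jesenko, B.~Schmidt. Geometric linearization of theories for incompressible elastic materials and applications. \emph{Math. Models Methods Appl. Sci.} 31 (2021). Cited with the numbering of arXiv:2004.11271.

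\bibitem{Kohn} R.~V.~Kohn. New integral estimates for deformations in terms of their nonlinear strains. \emph{Arch. Ration. Mech. Anal.} 78 (1982).

\bibitem{MP} E.~Mainini, D.~Percivale. Linearization of elasticity models for incompressible materials. arXiv:2004.09286.

\bibitem{MP2} E.~Mainini, D.~Percivale. Variational linearization of pure traction problems in incompressible elasticity. arXiv:2005.14697.

\bibitem{McM} C.~T.~McMullen. Lipschitz maps and nets in Euclidean space. \emph{Geom. Funct. Anal.} 8 (1998).

\bibitem{Moser} J.~Moser. On the volume elements on a manifold. \emph{Trans. Amer. Math. Soc.} 120 (1965).

\bibitem{MN} S.~M\"uller, S.~Neukamm. On the commutability of homogenization and linearization in finite elasticity. \emph{Arch. Ration. Mech. Anal.} 201 (2011).

\bibitem{Pol} C.~Policastro. Integral estimates for approximations by volume preserving maps. arXiv:1704.05198.

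\bibitem{RY} T.~Rivi\`ere, D.~Ye. Resolutions of the prescribed volume form equation. \emph{NoDEA} 3 (1996).

\bibitem{RS} M.~Ruf, M.~Sch\"affner. Upper bounds for the homogenization problem in nonlinear elasticity: the incompressible case. arXiv:2405.12877.

\bibitem{Schiffer} S.~Schiffer. An alternative approach to solenoidal Lipschitz truncation. arXiv:2207.06073.

\bibitem{Schmidt} B.~Schmidt. Linear $\Gamma$-limits of multiwell energies in nonlinear elasticity theory. \emph{Contin. Mech. Thermodyn.} 20 (2008).

\bibitem{Yud} V.~I.~Yudovich. Non-stationary flows of an ideal incompressible fluid. \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963).

\end{thebibliography}

\end{document}
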